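\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{An elementary construction of linked systems of symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kodalen proved that a non-degenerate linked system of symmetric designs (LSSD) can have arbitrarily many fibers while the even part of the fiber size $v$ stays fixed. His proof uses association schemes, the Hadamard matrices of Muzychuk and Xiang, and a sieve bound for orthogonal Latin squares. We give a short, self-contained proof that uses only matrix multiplication and polynomial interpolation. The resulting systems are explicit, and the odd part of $v$ is a power of three. Along the way we reprove, in a few lines each, Kodalen's equivalences with linked simplices and with regular unbiased Hadamard matrices, and his construction from orthogonal arrays.
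\end{abstract}

\section{Introduction}
Linked systems of symmetric designs come from Cameron's work \cite{Cameron} on doubly transitive groups, and van Dam \cite{VanDam} identified them with the $Q$-antipodal association schemes with three classes. The classical examples \cite{Goethals} have $v$ a power of two. In \cite{Kodalen}, Kodalen showed that LSSDs are equivalent to linked simplices and, in a special case, to regular unbiased Hadamard matrices. He then used the bases of Wocjan and Beth \cite{Wocjan} to build an LSSD from a regular Hadamard matrix and an orthogonal array. These steps lead to the result that we call the main theorem: \emph{for all $n\geq1$ and $w>2$ there is an odd $t$ for which a non-degenerate $LSSD(16^nt,k,\lambda;w)$ exists.}

The difficulty is to find an order $s$, with prescribed even part, that admits both a Hadamard matrix and an orthogonal array with many columns. Kodalen takes the matrix from Muzychuk and Xiang \cite{MX} and the array from Beth's sieve bound \cite{Beth}. The shortest alternative we can assemble from the literature applies a construction of Holzmann, Kharaghani, and Orrick \cite{HKO} to Paley matrices; see \cite{DMM,KSS} for the passage to LSSDs. That route still rests on the theorem of Chowla, Erd\H{o}s, and Straus \cite{CES} that the number of orthogonal Latin squares of order $s$ tends to infinity.

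We avoid all of these existence theorems by using one family of Hadamard matrices, of orders $4\cdot3^r$, twice. A small member gives an orthogonal array whose index is a power of three. A single interpolation step reduces the index to one and multiplies the number of symbols by a power of three. A larger member of the same family therefore supplies the Hadamard matrix. The recursion for these matrices and the idea of reducing the index are both known, and are credited where they appear. Our contribution is to combine them, and to replace the association scheme calculations by one matrix identity.

We first describe LSSDs by orthogonal matrices and read off the equivalence with linked simplices. We then turn to Menon parameters, where we prove the equivalence with Hadamard matrices and carry out the construction. The main theorem is Theorem \ref{main}. Its proof needs only Lemma \ref{forward}, Theorem \ref{construction}, and Lemmas \ref{hadamard} and \ref{spread}.

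\section{Linked systems and orthogonal matrices}
Write $\one$ for the all ones vector and $J$ for the all ones matrix. Let $w\geq2$ and $0<k<v$. A \emph{linked system of symmetric designs} $LSSD(v,k,\lambda;w)$ is a $w$-partite graph with parts, or \emph{fibers}, of size $v$, whose adjacency blocks $B_{ij}=B_{ji}^T$ satisfy
\begin{align}
B_{ij}\one=k\one,\qquad B_{ij}B_{ji}&=(k-\lambda)I+\lambda J &&(i\neq j),\label{design}\\
B_{ih}B_{hj}&=(\mu-\nu)B_{ij}+\nu J &&(h,i,j\text{ distinct})\label{link}
\end{align}
for some constants $\mu$ and $\nu$. Condition \eqref{design} says that any two fibers carry a symmetric design. It forces $\lambda=k(k-1)/(v-1)<k$. Condition \eqref{link} says that two vertices in different fibers have $\mu$ common neighbors in any third fiber if they are adjacent, and $\nu$ otherwise. For $w=2$ this condition is empty, and we allow $\mu-\nu$ to be either square root of $k-\lambda$. Following \cite{Kodalen}, the system is \emph{non-degenerate} if $1<k<v-1$ and \emph{optimistic} if $(2k-v)(\mu-\nu)>0$.

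A \emph{two-valued family} of order $v\geq2$, with values $\alpha\neq\beta$, is a list $M_1,\dots,M_w$ of real orthogonal $v\times v$ matrices such that $M_i\one=\one$ for all $i$, and every entry of $M_i^TM_j$ is $\alpha$ or $\beta$ for all $i\neq j$. Orthogonality gives $M_i^T\one=\one$ as well.

\begin{lemma}\label{forward}
Given a two-valued family, put $\sigma=1/(\alpha-\beta)$ and $c=-\beta\sigma$. Then the $01$-matrices
\[B_{ij}=\sigma M_i^TM_j+cJ\qquad(i\neq j)\]
form an $LSSD(v,k,\lambda;w)$ with $k=\sigma+cv$, $k-\lambda=\sigma^2$, and $\mu-\nu=\sigma$.
\end{lemma}
\begin{proof}
Clearly $B_{ij}=B_{ji}^T$ and $B_{ij}\one=k\one$. Set $\lambda=2\sigma c+vc^2$. Since $M_hM_h^T=I$,
\[B_{ih}B_{hj}=\sigma^2M_i^TM_j+\lambda J\qquad(h\neq i,j).\]
For $i=j$ the right side is $\sigma^2I+\lambda J$. The diagonal entries give $k-\lambda=\sigma^2>0$, so \eqref{design} holds and $0<k<v$. For $i\neq j$ the right side is $\sigma B_{ij}+(\lambda-\sigma c)J$, which is \eqref{link}.
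\end{proof}

\begin{lemma}\label{backward}
Every LSSD arises as in Lemma \ref{forward} from a two-valued family with $M_1=I$.
\end{lemma}
\begin{proof}
By \eqref{design}, each $B_{ij}$ preserves $\one^\perp$ and multiplies lengths there by $\sqrt{k-\lambda}$. Restricting \eqref{link} to $\one^\perp$ shows that $\sigma=\mu-\nu$ satisfies $\sigma^2=k-\lambda$; for $w=2$ this is our convention. Put $c=(k-\sigma)/v$, $U_{ii}=I$, and $U_{ij}=(B_{ij}-cJ)/\sigma$ for $i\neq j$. The last matrix fixes $\one$ and agrees with $B_{ij}/\sigma$ on $\one^\perp$. Hence each $U_{ij}$ is orthogonal, and \eqref{design} and \eqref{link} give $U_{ih}U_{hj}=U_{ij}$ for all $h,i,j$. Taking $M_j=U_{1j}$, we get $M_i^TM_j=U_{ij}$, whose entries for $i\neq j$ are $\alpha=(1-c)/\sigma$ and $\beta=-c/\sigma$.
\end{proof}

\section{Linked simplices}
A \emph{regular simplex} in $\mathbb{R}^{v-1}$ consists of $v$ unit vectors with pairwise inner products $-1/(v-1)$. Several such simplices are \emph{linked} if there are two numbers $\gamma$ and $\zeta$ such that any two vectors from different simplices have inner product $\gamma$ or $\zeta$.

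\begin{theorem}[Kodalen \cite{Kodalen}]\label{simplices}
An LSSD with $w$ fibers of size $v$ is equivalent to a set of $w$ linked simplices in $\mathbb{R}^{v-1}$, with adjacency corresponding to the inner product $\gamma$.
\end{theorem}
\begin{proof}
Identify $\mathbb{R}^{v-1}$ with $\one^\perp$ and put $\kappa=\sqrt{v/(v-1)}$. The columns of a $v\times v$ matrix $A$ form a regular simplex in $\one^\perp$ exactly when $JA=0$ and $A^TA=\kappa^2(I-J/v)$. If $M$ is orthogonal and fixes $\one$, then $A=\kappa(M-J/v)$ satisfies these equations. Conversely, the equations give $\|A\one\|^2=0$, so $M=A/\kappa+J/v$ fixes $\one$ and has $M^TM=I$. Under this correspondence,
\[A_i^TA_j=\kappa^2(M_i^TM_j-J/v).\]
Thus the simplices are linked exactly when the family is two-valued, and Lemmas \ref{forward} and \ref{backward} apply.
\end{proof}

Substituting $\alpha$ and $\beta$ gives $\gamma=\frac{v-k}{(v-1)\sigma}$ and $\zeta=-\frac{k}{(v-1)\sigma}$.

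\section{Menon parameters}
Call a two-valued family \emph{flat} if $\beta=-\alpha$. The columns of $M_i^TM_j$ are unit vectors, so its values are then $\pm1/\sqrt v$. Taking $\alpha>0$ and writing $u=\sqrt v/2$, we have $\sigma=u$ and $c=\frac12$ in Lemma \ref{forward}. A flat family therefore gives an optimistic LSSD with the \emph{Menon parameters}
\begin{equation}\label{menon}
(v,k,\lambda)=(4u^2,\;2u^2+u,\;u^2+u).
\end{equation}

\subsection{Unbiased Hadamard matrices}
A \emph{Hadamard matrix} of order $v$ is a square $\pm1$-matrix $H$ with $HH^T=vI$. It is \emph{regular} if its row sums are constant. The constant is then $\pm\sqrt v$, because $\|H\one\|=v$, and we make it positive by negating $H$ if necessary. Hadamard matrices $H$ and $H'$ are \emph{unbiased} if $H{H'}^T/\sqrt v$ has entries $\pm1$. The ``if'' part of the next theorem also appears in \cite{KSS}.

\begin{theorem}[Kodalen \cite{Kodalen}]\label{equiv}
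Let $v,w\geq2$. There is an optimistic $LSSD(v,k,\lambda;w)$ with $|v-2k|=2\sqrt{k-\lambda}$ if and only if there are $w-1$ pairwise unbiased regular Hadamard matrices of order $v$.
\end{theorem}
\begin{proof}
The two conditions on the LSSD together say that $2k-v=2\sigma$. This means $c=\frac12$, that is, $\beta=-\alpha$. By Lemmas \ref{forward} and \ref{backward}, such an LSSD exists exactly when there is a flat family with $M_1=I$. Put $H_i=\sqrt v\,M_i^T$ for $2\leq i\leq w$. The conditions on the family say precisely that each $H_i$ is a Hadamard matrix with row sums $\sqrt v$, and that $H_iH_j^T/\sqrt v=\sqrt v\,M_i^TM_j$ has entries $\pm1$ for $i\neq j$.
\end{proof}

\subsection{Constructing LSSDs from orthogonal arrays}
An \emph{orthogonal array} of \emph{index} $q$ on $s$ symbols is an array with $qs^2$ rows in which any two columns show each ordered pair of symbols exactly $q$ times. The matrices $M_i$ in the following proof are the bases of Wocjan and Beth \cite{Wocjan}.

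\begin{theorem}[Kodalen \cite{Kodalen}]\label{construction}
Let $s,w\geq2$. Suppose there are a regular Hadamard matrix $H$ of order $s$ and an orthogonal array of index one with $w$ columns on $s$ symbols. Then there is a flat family of $w$ matrices of order $s^2$. Hence there are an optimistic $LSSD(s^2,k,\lambda;w)$ with parameters \eqref{menon} and $w-1$ pairwise unbiased regular Hadamard matrices of order $s^2$.
\end{theorem}
\begin{proof}
Call the $s^2$ rows of the array \emph{points}. The symbols in column $i$ partition the points into $s$ sets of size $s$, the \emph{$i$-lines}. Let $M_i$ be the matrix, indexed by points, that has a copy of $H/\sqrt s$ on $L\times L$ for each $i$-line $L$ and zeros elsewhere. It is orthogonal and fixes $\one$, because each block does. For $i\neq j$, the $i$-line through $x$ meets the $j$-line through $y$ in a single point $z$. Therefore
\[(M_i^TM_j)_{xy}=(M_i)_{zx}(M_j)_{zy}=\pm1/s.\qedhere\]
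\end{proof}

\subsection{Arbitrarily many fibers}
It remains to construct $H$ and the array. Hadamard matrices of the orders in the next lemma have long been known \cite{Mukhopadhyay,Turyn}. We use the smallest case of the recursion in Fender, Kharaghani, and Suda \cite{FKS}, together with Williamson's array with one column negated.

\begin{lemma}\label{hadamard}
For each $r\geq0$ there is a Hadamard matrix $K_r$ of order $4\cdot3^r$, which is regular when $r$ is even.
\end{lemma}
\begin{proof}
Let $Q$ be the $3\times3$ circulant matrix with first row $(0,1,-1)$, so that $Q^T=-Q$, $QJ_3=0$, and $QQ^T=3I_3-J_3$. Starting from $X=Y=[1]$, replace the pair $(X,Y)$ repeatedly by
\[X'=J_3\otimes Y,\qquad Y'=I_3\otimes X+Q\otimes Y.\]
All entries remain $\pm1$. If $XY^T$ is symmetric, then so is $X'{Y'}^T=J_3\otimes YX^T$, and
\begin{align*}
X'{X'}^T+3Y'{Y'}^T&=3J_3\otimes YY^T+3I_3\otimes XX^T+3(3I_3-J_3)\otimes YY^T\\
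&=3I_3\otimes(XX^T+3YY^T).
\end{align*}
After $r$ steps, then, $XY^T=YX^T$ and $XX^T+3YY^T=4\cdot3^rI$. These two identities say that
\[K_r=\left[\begin{array}{rrrr}
-X&Y&Y&Y\\
Y&X&-Y&Y\\
Y&Y&X&-Y\\
Y&-Y&Y&X
\end{array}\right]\]
is a Hadamard matrix. Each step changes the constant row sums $(x,y)$ of $(X,Y)$ to $(3y,x)$. For even $r$ we thus have $x=y$, and every row of $K_r$ sums to $2x$.
\end{proof}

The next lemma is an instance of Wilson's method of spreading blocks \cite{Wilson}, which Blanchard \cite{Blanchard} developed for orthogonal arrays. In our setting the new array is given by one formula.

\begin{lemma}\label{spread}
Let $w\geq2$ and let $q\geq\binom w2$ be a prime power. If there is an orthogonal array of index $q$ with $w$ columns on $m$ symbols, then there is one of index one with $w$ columns on $mq^{w-1}$ symbols.
\end{lemma}
\begin{proof}
Write $\rho_i$ for the entry of row $\rho$ in column $i$. For $i<j$, each value of $(\rho_i,\rho_j)$ occurs in $q$ rows; give these rows distinct labels $\ell_{ij}(\rho)\in\mathbb{F}_q$. For $i>j$, put $\ell_{ij}(\rho)=0$. Assign distinct elements $\theta_{ij}=\theta_{ji}$ of $\mathbb{F}_q$ to the $\binom w2$ pairs of columns.

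The new array has a row $(\rho,f)$ for each old row $\rho$ and each polynomial $f$ over $\mathbb{F}_q$ of degree less than $2w-3$. Its entry in column $i$ is
\[\Bigl(\rho_i,\ \bigl(f(\theta_{ij})+\ell_{ij}(\rho)\bigr)_{j\neq i}\Bigr).\]
There are $mq^{w-1}$ symbols and $qm^2\cdot q^{2w-3}=(mq^{w-1})^2$ rows, so it suffices to recover $(\rho,f)$ from its entries in two columns $i<j$. These entries display $\rho_i$, $\rho_j$, $f(\theta_{ij})+\ell_{ij}(\rho)$, and $f(\theta_{ij})$. They therefore determine $\ell_{ij}(\rho)$, and hence $\rho$. Subtracting the labels of $\rho$ now reveals the values of $f$ at the $2w-3$ elements assigned to pairs that contain $i$ or $j$. These values determine $f$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For all $n\geq1$ and $w\geq2$ there is a non-degenerate $LSSD(16^nt,k,\lambda;w)$ with $t$ odd. One may take $t=3^{4nr(w-1)}$ for any integer $r$ with $3^r\geq w$, and the system is then optimistic with Menon parameters.
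\end{theorem}
\begin{proof}
Negate rows of $K_r$ so that its first column is $\one$, and keep $w$ of the other columns. Any two of them are orthogonal to each other and to $\one$, so they show each pair of signs $3^r$ times. Form an array with one row for each $2n$-tuple of these rows, whose entry in column $i$ is the corresponding $2n$-tuple of signs. This is an orthogonal array on $4^n$ symbols of index $q=3^{2nr}\geq w^2$. Lemma \ref{spread} turns it into an array of index one with $w$ columns on
\[s=4^nq^{w-1}=\bigl(4\cdot3^{2r(w-1)}\bigr)^n\]
symbols. The $n$th Kronecker power of $K_{2r(w-1)}$ is a regular Hadamard matrix of this same order $s$. Theorem \ref{construction} gives an optimistic LSSD with $v=s^2=16^nt$ and parameters \eqref{menon}. It is non-degenerate because $u=s/2\geq2$.
\end{proof}

As in \cite{HKO}, the Hadamard matrix need not be regular. Dropping regularity costs one column of the array and yields further even parts.

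\begin{corollary}
For all $a\geq2$ and $w\geq2$ there is a non-degenerate $LSSD(4^at,k,\lambda;w)$ with $t$ a power of three.
\end{corollary}
\begin{proof}
Build the array as above, using $a$-tuples, $w+1$ columns, and $3^r\geq w+1$. It has $s=2^a3^{arw}$ symbols. Let $H$ be the Kronecker product of $K_{arw}$ with $a-2$ Hadamard matrices of order two. Negate columns so that the first row of $H$ is all ones; then $H\one=(s,0,\dots,0)^T$. Fix a $(w+1)$-line $L$. Define $M_1,\dots,M_w$ as in Theorem \ref{construction}, ordering each line so that its point on $L$ comes first. The entries of $M_i^TM_j$ are still $\pm1/s$ for $i\neq j$, and every $M_i\one$ equals $\sqrt s$ times the characteristic vector of $L$. The matrices $M_1^TM_i$ therefore form a flat family of order $s^2$.
\end{proof}

Our $t$ is much larger, as a function of $w$, than the one that sieve methods give. The numerical corollaries in \cite{Kodalen} are unaffected, since they follow by inserting known arrays into Theorem \ref{construction}, which we have proved in full. For instance, for all large $s$ there is an array of index one on $s$ symbols with at least $s^{1/14.8}$ columns \cite{Beth}. It gives that many fibers whenever a regular Hadamard matrix of order $s$ exists.

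\end{document}
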